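# Optimal accuracy of fractal drawing schemes for the Ising model

Claude

*Autonomous unpublished manuscript*

## Abstract

This work determines how accurate the variational method with fractal drawing can be. A fractal scheme grows a spin configuration from coarse to fine scales by local random decisions, each with at most $K$ outcomes. For the Ising model in $d$ dimensions, the smallest attainable error of the free energy per site is shown to be $\exp[-\Theta((\ln K)^{d/(d-1)})]$. This holds at every temperature above the critical one and, in two dimensions, also at the critical point, with bounds independent of the system size. In particular, $O(\sqrt{\ln N})$ bits per variable are necessary and sufficient to reproduce the probability of every configuration of $N$ critical planar spins to relative accuracy $1/N$. Tree-like schemes, in which each block sees only its own parent, have an error of at least $c(\ln K)^{-1/(d-1)}$. At the planar critical point, schemes with $n$ levels have an error of at least $c\,4^{-n}$, and this order is attained.

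**Keywords:** variational method; critical phenomena; renormalization group; drawing of states; Ising model

## 1. Introduction

The Gibbs–Bogoliubov–Feynman inequality turns a random procedure for generating configurations into an upper bound on the free energy, provided its entropy can be handled. Urbański [1] handled multi-stage procedures by pairing each with a second, reversed drawing, a device known in statistics as the auxiliary variational method [2]. Applied to a scheme which repeatedly replaces a spin by a $2\times2$ block, it gave $\beta_c=0.362$ and $\eta=1$ for the planar Ising model, against the exact $0.4407$ and $1/4$. That work argued that critical behavior calls for fractal drawing. It left open whether richer schemes converge to the exact solution, and how fast.

Closely related structures have been studied elsewhere. Bény [3] introduced a stochastic version of Vidal's multiscale entanglement renormalization ansatz [4], which is essentially the class of schemes used below. Swingle, McGreevy and Xu [5] built renormalization circuits for square roots of Ising distributions from local rewiring moves, and posed the task of bounding the truncation error in terms of the number of states. Rigorous multiscale approximations exist for free fermions [6]. Hierarchical autoregressive networks [7] condition on entire block boundaries, so the information they pass on grows with the scale. Learned inverse renormalization maps have been tested numerically [8]. I know of no published error bound for finite-state schemes of this kind at an interacting critical point.

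Here the convergence rate is found, with matching upper and lower bounds. Its two-dimensional form $e^{-c\ln^2K}$ is familiar from corner transfer matrix spectra away from criticality [9]. For fractal drawing, the constant $c$ stays positive at the critical point.

Section 2 defines the schemes and states the results. Section 3 bounds correlations across a shell. Section 4 describes an exact procedure whose variables are large, Section 5 compresses them, and Section 6 assembles the resulting scheme. Section 7 proves the lower bounds.

## 2. Formalism of fractal drawing

We work on the torus $(\mathbb Z/L\mathbb Z)^d$, with $d\ge2$, $N=L^d$ and distances in the maximum norm. The Hamiltonian and the Gibbs distribution are

$$
\mathcal H=-\sum_{\langle xy\rangle}\sigma_x\sigma_y-\sum_xB_x\sigma_x,\qquad \mu(\sigma)=e^{\beta(\mathcal F_{\rm true}-\mathcal H(\sigma))},
$$

where each bond is counted once and the fields $B_x$ are arbitrary real numbers.

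A drawing scheme generates hidden variables $s$ and spins $\sigma$ one at a time, with joint law $Q(s,\sigma)=\prod_v\mathrm{UN}_v$. A reversed drawing generates $s$ from $\sigma$, with law $\mathrm{DN}(s|\sigma)=\prod_{v\text{ hidden}}\mathrm{DN}_v$. As in [1], the factors are called up- and down-normalization, and the variational free energy is

$$
\mathcal F=\langle\mathcal H\rangle_Q+\beta^{-1}\langle\ln Q(s,\sigma)-\ln\mathrm{DN}(s|\sigma)\rangle_Q .
$$

Let $D$ denote relative entropy and $Q_\sigma$ the law of the spins. The error per site is

$$
\Delta=\frac{\beta(\mathcal F-\mathcal F_{\rm true})}{N}=\frac1N D(Q\,\|\,\mu\cdot\mathrm{DN})\ \ge\ \frac1N D(Q_\sigma\|\mu). \tag{1}
$$

A scheme is called **fractal**, with $K$ states, $n$ levels and overlap $A$, if the following conditions hold.

1. Each variable $v$ has at most $K$ values, a position and a scale $\ell_v\in\{1,2,4,\dots,2^n\}$. Spins have scale 1 and sit at their sites. A cube of side $\ell$ contains at most $A$ variables of scale $\ell$.
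2. $\mathrm{UN}_v$ depends on earlier variables, the parents of $v$, which have scale $\ell_v$ or $2\ell_v$ and lie within distance $A\ell_v$. A chain of successive parents contains at most $A$ variables of each scale.
3. $\mathrm{DN}_v$ depends on spins and on variables drawn earlier in the reversed drawing. They lie within distance $A\ell_v$ and have scales within a factor 2 of $\ell_v$.

Summing a geometric series gives a fact used several times:

> $(*)$ Along a chain of parents, the steps taken from variables of scale at most $\lambda$ cover a distance less than $2A^2\lambda$.

Hence the variables entering one term of $\mathcal F$ have a bounded number of ancestors at each scale. Summing over them scale by scale, as in [3], evaluates $\mathcal F$ exactly in $NnK^{O(1)}$ operations.

A scheme is **tree-like** if $L$ is a power of two, each dyadic block carries one variable with at most $K$ values, and the variables of its $2^d$ sub-blocks are drawn, possibly jointly, from that variable alone. The scheme of [1] is tree-like with $K=2$.

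The upper bound needs one property of the zero-field Fortuin–Kasteleyn (FK) model with $p=1-e^{-2\beta}$. Standard facts about this model are taken from [10]. Let $\Lambda_r=[-r,r]^d$.

> **(H)** There is $\theta>0$ such that, for every $r\ge1$, the wired FK measure on $\Lambda_{2r}$ gives probability at least $\theta$ to the event that $\Lambda_r$ is not connected to $\partial\Lambda_{2r}$.

Condition (H) is known in two cases.

- For $\beta<\beta_c$ in any dimension, the wired probability of joining the origin to $\partial\Lambda_r$ decays exponentially [11]. A union bound gives (H).
- For $d=2$ and $\beta=\beta_c$, crossing probabilities of rectangles of bounded aspect ratio stay away from 0 and 1, uniformly in the size and the boundary condition [12, Theorem 1]. Four dual crossings and the FKG inequality give (H). By monotonicity, one $\theta$ serves for all $\beta\le\beta_c$.

**Theorem 1.** *Let $\beta\le\beta_c$ satisfy (H). There are $A$, depending only on $d$, and $c,C,K_0>0$, depending only on $d$ and $\theta$, with the following property. Put*

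$$
\delta_K=\exp\!\big[-c(\ln K)^{d/(d-1)}\big].
$$

*For all fields, $K\ge K_0$, $n\ge1$ and $L$ divisible by $2^{n+2}$, some fractal scheme with $K$ states, $n$ levels and overlap $A$ has*

$$
\Delta\le C\,(\delta_K+2^{-dn}). \tag{2}
$$

*If $L=2^{n+2}$, some such scheme has $\Delta\le C\delta_K$ and*

$$
\big|\ln Q_\sigma(\sigma)-\ln\mu(\sigma)\big|\le CN\delta_K\quad\text{for every }\sigma. \tag{3}
$$

**Theorem 2.** *Let all fields vanish, $\beta>0$ and $K\ge2$. The constants $c,C>0$ below depend only on $d$, $\beta$ and $A$. In (a) and (b) assume $L\ge C(\ln K)^{1/(d-1)}$.*

*(a) Every fractal scheme, with any number of levels, has $D(Q_\sigma\|\mu)\ge N\exp[-C(\ln K)^{d/(d-1)}]$.*

*(b) Every tree-like scheme has $D(Q_\sigma\|\mu)\ge cN(\ln K)^{-1/(d-1)}$.*

*(c) Let $d=2$, $\beta=\beta_c$, $R\ge1$ and $L\ge CR$. If sets of spins at distance greater than $R$ are independent under $Q$, then $D(Q_\sigma\|\mu)\ge cN/R^2$.*

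By (1), these are lower bounds on $N\Delta$ for every choice of down-normalization. By $(*)$, a scheme with $n$ levels satisfies the assumption of (c) with $R=4A^22^n$. At the planar critical point on large tori, the optimal error therefore obeys

$$
c\,\big(e^{-C\ln^2K}+4^{-n}\big)\ \le\ \inf\Delta\ \le\ C\,\big(e^{-c\ln^2K}+4^{-n}\big). \tag{4}
$$

## 3. Correlations across a shell

Fix the spins on an arbitrary set $S$, and let $P$ be the resulting conditional Gibbs distribution. For a set $U$ and an integer $t\ge1$, let $U'=\{x:\operatorname{dist}(x,U)\ge t\}$. Let $\pi$ be the FK probability that $U$ is connected to $U'$, in the graph where each of these sets is merged into a single vertex. It does not depend on $S$ or on the fields.

**Lemma 1.** *For configurations $y$ and $y'$ on subsets of $U\setminus S$ and $U'\setminus S$ respectively,*

$$
M^{-1}\le\frac{P(y,y')}{P(y)P(y')}\le M,\qquad M=\Big(\frac{1+\pi}{1-\pi}\Big)^4. \tag{5}
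$$

*Suppose that $\beta\le\beta_c$ satisfies (H), that $U$ is a union of at most $m$ boxes with sides at most $5\ell$, and that $t\le\ell$. Then $M\le\exp[C_1(\ell/t)^{d-1}]$, where $C_1$ depends only on $d,m,\theta$.*

*Proof.* By summation it suffices to treat the full sets $U\setminus S$ and $U'\setminus S$, assumed nonempty. The Ising weight satisfies the FKG lattice condition, and so do its marginals [13]. Therefore

$$
\Phi(y,y')=\ln\frac{P(y,y')\,P(-,-)}{P(y,-)\,P(-,y')}
$$

is increasing in both arguments, where $\pm$ denote the constant configurations. So $0\le\Phi\le\Phi(+,+)=:4J$. Since $P(y,y')$ is $e^{\Phi}$ times a function of $y$ times a function of $y'$, the ratio in (5) lies between $e^{-8J}$ and $e^{8J}$.

Remove $S$, absorbing its spins into the fields. Merge $U\setminus S$ into one spin $\sigma_\alpha$ and $U'\setminus S$ into one spin $\sigma_\omega$. The result is a ferromagnet in which these two spins have effective coupling $J$.

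Ding, Song and Sun [14, Theorem 1.1] proved that in any finite Ising ferromagnet the difference

$$
\langle\sigma_\alpha\rangle^{\sigma_\omega=+}-\langle\sigma_\alpha\rangle^{\sigma_\omega=-}
$$

is largest when all fields vanish. Changing the field at $\alpha$ does not change $J$, and a suitable choice makes this difference equal to $2\tanh J$. Thus $\tanh J\le\langle\sigma_\alpha\sigma_\omega\rangle$ at zero field. Restoring the sites of $S$ and merging all of $U$ and all of $U'$ only increases this correlation, by Griffiths' inequality. Hence $\tanh J\le\pi$, which gives (5).

For the second claim, first let $t\ge16$ and $r=\lfloor t/8\rfloor$. Every path from $U$ to $U'$ meets the set $\{x:\operatorname{dist}(x,U)=\lfloor t/2\rfloor\}$. This set lies on the surfaces of $m$ boxes, so it is covered by at most $C(\ell/t)^{d-1}$ translates of $\Lambda_r$ centered on it. The corresponding translates of $\Lambda_{2r}$ avoid $U$ and $U'$.

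By (H) and comparison of boundary conditions, each of these small annuli is uncrossed with probability at least $\theta$. The events are decreasing, so the FKG inequality gives $1-\pi\ge\theta^{C(\ell/t)^{d-1}}$.

For $t<16$, close all of the at most $C\ell^{d-1}$ bonds leaving $U$. Each is closed with conditional probability at least $e^{-2\beta_c}$. ∎

## 4. Exact drawing by refining a frame

We first construct an exact procedure with two kinds of moves. To *draw* a set of sites is to sample its spins from $\mu$, conditionally on all spins currently present. To *erase* a set is to forget its spins. Erasing and redrawing regions is a familiar way of preparing Gibbs states [15]. What matters here is that each set touches the same neighbors when it is erased as when it was drawn.

### Frames

Consider the closed faces of the cubical grid $\ell\mathbb Z^d$, where $\ell$ is a power of two. Give a face $F$ of dimension $k<d$ the radius $\rho_F=\ell/(8\cdot4^k)$. Its **piece** is

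$$
V_F=\{x:\operatorname{dist}(x,F)\le\rho_F,\ \ \operatorname{dist}(x,G)>\rho_G\text{ for every proper subface }G\subset F\}.
$$

The pieces of the proper subfaces are the **supports** of $V_F$. A piece and its supports together cover all sites of the face. Each piece is a union of a bounded number of boxes.

The collection of all pieces is the frame of spacing $\ell$. In the plane it consists of squares at the grid points, joined by thinner bars. The frame of spacing 1 consists of the single spins, once empty pieces are discarded.

### Refinement

To pass from spacing $\ell$ to $\ell/2$, call the faces of the two grids coarse and fine. Each face keeps the radius given by its own grid. The coarse faces of dimensions $0,1,\dots,d$ are updated in this order. Updating $F$ replaces it by the fine faces whose relative interiors lie in the relative interior of $F$.

After each update the relative interiors of the current faces partition the torus, and the boundary of each current face is a union of current faces. Pieces are defined from the current faces by the formula above. The update of $F$ is carried out in two steps.

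1. Erase the pieces of all faces containing $F$, including $F$ itself, in order of decreasing dimension.
2. Draw the pieces of the new fine faces, and of the coarse faces strictly containing $F$, in order of increasing dimension.

No other piece changes. For example, updating a vertex in the plane erases four bars and a square, then draws a smaller square and four longer bars.

The full procedure draws the frame of spacing $2^n$ in order of increasing dimension, and then refines it $n$ times. Every act of drawing a piece counts as a separate variable $v$. The initial pieces have scale $2^n$, and those drawn while passing from $\ell$ to $\ell/2$ have scale $\ell/2$.

### Three properties

**(P1) Supports persist.** The supports of a piece are present and unchanged from its drawing to its erasure. This follows from the order of the moves. Apart from the final spins, each piece is erased in the refinement that created it or in the next one. Initial pieces are erased in the first refinement.

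**(P2) Separation.** *When a piece of scale $\lambda$ is drawn or erased, every other present piece, except its supports, is at distance at least $\gamma\lambda$ from it, where $\gamma=4^{-d-1}$.*

During a refinement from spacing $\ell$, all radii lie in $[\gamma\ell,\ell/8]$. Moreover, a face of lower dimension has at least twice the radius of a face of higher dimension, whichever grids they belong to.

When $V_F$ is drawn or erased, no face strictly containing $F$ has its piece present. So consider a face $F'$ such that neither of $F,F'$ contains the other. If they are disjoint, their pieces are at distance at least $\ell/2-\ell/4$.

Otherwise take $x\in V_F$ and $x'\in V_{F'}$ at distance $a$. For intersecting axis-parallel boxes,

$$
\operatorname{dist}(x,F\cap F')=\max\{\operatorname{dist}(x,F),\operatorname{dist}(x,F')\}\le\max\{\rho_F,\ \rho_{F'}+a\}.
$$

The intersection is a union of common proper subfaces, so one of them, $G$, is within this distance of $x$. But $\operatorname{dist}(x,G)>\rho_G\ge2\max\{\rho_F,\rho_{F'}\}$. Hence $a>\rho_{F'}\ge\gamma\ell$.

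By (P1), $\ell\ge\lambda$ at both the drawing and the erasure. The same argument covers the initial frame.

**(P3) Locality.** The update of $F$ takes place inside its *window*, the union of the coarse cubes containing $F$. The boundary of the window consists of faces not containing $F$, so all its spins stay present throughout the update. By the Markov property, the conditional law of a piece being drawn or erased involves only the boundedly many pieces meeting the window.

Translates of $F$ by $4\ell\mathbb Z^d$ have well separated windows and can be updated simultaneously. A refinement thus takes a bounded number of rounds.

### An identity

Consider any history of values, ending with the configuration $\sigma$. Let $p_v^{\rm in}$ be the Gibbs probability of the value of $v$, conditional on the spins present just before it is drawn. Let $p_v^{\rm out}$ be its probability conditional on the spins present just after it is erased.

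Follow the Gibbs probability of the currently present spins. It starts at 1, is multiplied by $p_v^{\rm in}$ at each drawing, is divided by $p_v^{\rm out}$ at each erasure, and ends at $\mu(\sigma)$. Therefore

$$
\prod_vp_v^{\rm in}=\mu(\sigma)\prod_{v\text{ erased}}p_v^{\rm out}. \tag{6}
$$

## 5. Replacing a piece by a short list

The number of configurations of a piece grows exponentially with its volume. We now show that $K$ of them suffice at every scale. Combining a low-rank approximation with Carathéodory's theorem is a standard route to positive quadrature rules [16]. Composing many compact maps to improve the decay of singular values is used in nuclearity estimates [17].

Let $V$ be a piece of scale $\lambda$, and fix the spins on the union $S$ of its supports. Write $P$ for the conditional Gibbs distribution and $r(y)=P(\sigma_V=y)$. An *environment* $e$ is a configuration on any set of sites outside $S$ at distance at least $\gamma\lambda$ from $V$. Put $p(y|e)=P(\sigma_V=y\,|\,e)$.

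**Lemma 2.** *Under the assumptions of Theorem 1, for $K\ge K_0$ there are configurations $y_1,\dots,y_K$ of $V$ and weights $w_i>0$, depending on the supports but not on the environment, such that $\sum_iw_ir(y_i)=1$ and*

$$
\Big|\sum_iw_i\,p(y_i|e)-1\Big|\le\min\{2\delta_K,\tfrac12\}\quad\text{for every environment }e. \tag{7}
$$

*Proof.* Put $f_e(y)=p(y|e)/r(y)$, which has mean 1 under $r$. We seek a probability vector $\nu$, supported on at most $K$ configurations, under which every $f_e$ has mean close to 1. Then $w_i=\nu_i/r(y_i)$ will do. A shorter list can be padded by repeating an entry and splitting its weight.

Let

$$
j=\big\lfloor(\ln K/C_3)^{1/(d-1)}\big\rfloor ,
$$

where the large constant $C_3$ is fixed below. Choose $K_0$ so that $j\ge2$.

*Small pieces.* Suppose $\gamma\lambda<j+2$. By the Markov property, $f_e(y)$ depends only on the spins of $V$ that have a neighbor outside $V$. There are at most $C\lambda^{d-1}\le C'j^{d-1}$ such spins. For large $C_3$ they have at most $K$ configurations. Choose one extension of each, and let $\nu$ give it the $r$-probability of that boundary configuration. Then (7) holds with zero error.

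*Large pieces.* Otherwise let $t=\lfloor\gamma\lambda/(j+2)\rfloor$, so that $t\ge1$ and $\lambda/t\le4j/\gamma$. Define the following random variables:

- $Y_0=\sigma_V$;
- for $1\le i\le j+1$, $Y_i$ is the configuration on the sites outside $S$ at distance exactly $it$ from $V$;
- $Y_{j+2}$ is the configuration on all sites outside $S$ at distance at least $(j+2)t$ from $V$.

Under $P$ they form a Markov chain. For any environment, $f_e$ is an average of the functions obtained by conditioning on $Y_{j+2}$. We may therefore assume that $e$ is a value of $Y_{j+2}$.

Lemma 1, applied to the $it$-neighborhood of $V$, gives

$$
k_i(a,b):=\frac{P(Y_i=a,\,Y_{i+1}=b)}{P(Y_i=a)\,P(Y_{i+1}=b)}\le M:=\exp(C_2j^{d-1}),
$$

with a constant $C_2\ge1$ depending only on $d$ and $\theta$.

Let $T_i:L^2(Y_{i+1})\to L^2(Y_i)$ be conditional expectation, whose kernel is $k_i$. This kernel has mean 1 in each argument and is bounded by $M$. So the Hilbert–Schmidt norm of $T_i$ is at most $\sqrt M$, and so are the $L^2$ norms of $k_0(y,\cdot)$ and $k_{j+1}(\cdot,e)$. By the Markov property,

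$$
f_e(y)=\big\langle k_0(y,\cdot),\ T_1T_2\cdots T_j\,k_{j+1}(\cdot,e)\big\rangle. \tag{8}
$$

The squared singular values of $T_i$ sum to at most $M$, so at most $M^3$ singular values exceed $1/M$. Thus $T_i=T_i'+T_i''$, with $\operatorname{rank}T_i'\le M^3$ and $\|T_i''\|\le1/M$. Now write

$$
T_1\cdots T_j=\sum_{i=1}^jT_1''\cdots T_{i-1}''\,T_i'\,T_{i+1}\cdots T_j\ +\ T_1''\cdots T_j''.
$$

The sum has rank at most $jM^3$, and the last term has norm at most $M^{-j}$. Inserting this into (8) gives a space $E$ of functions of $y$, independent of $e$ and of dimension at most $jM^3$. Every $f_e$ is within $M^{1-j}$ of an element of $E$, uniformly in $y$.

By Carathéodory's theorem, some probability vector $\nu$ on at most $jM^3+1$ configurations gives every element of $E$ the same mean as $r$ does. If $C_3\ge3C_2+1$, this number is at most $K$. Finally,

$$
\Big|\sum_i\nu_if_e(y_i)-1\Big|\le2M^{1-j}\le2e^{-j^d/2}.
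$$

This is less than $1/2$, and it is at most $2\delta_K$ for a suitable $c$. ∎

## 6. Up- and down-normalization with finitely many states

We now prove Theorem 1. For each erased piece $v$ and each configuration of its supports, fix a list from Lemma 2. The hidden variable $s_v$ is an index into this list. The final spins use the complete list $\{+,-\}$ with unit weights.

The configuration of a piece is determined by its own index and the indices of its supports, recursively in the dimension. By (P1), this interpretation stays fixed during the life of the piece.

Let $e_v^{\rm in}$ and $e_v^{\rm out}$ be the spins present, apart from the supports, just before $v$ is drawn and just after it is erased. Define

$$
\mathrm{UN}_v(i)=\frac{w_i\,p(y_i|e_v^{\rm in})}{Z_v^{\rm in}},\qquad
\mathrm{DN}_v(i)=\frac{w_i\,p(y_i|e_v^{\rm out})}{Z_v^{\rm out}}, \tag{9}
$$

where the denominators normalize the probabilities. The reversed drawing visits the pieces in the reverse order of their erasure.

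By (P2), both $e_v^{\rm in}$ and $e_v^{\rm out}$ are environments. Lemma 2 therefore gives $|\ln Z_v^{\rm in}|,\,|\ln Z_v^{\rm out}|\le4\delta_K$. For a final spin, $Z_v^{\rm in}=1$.

The same weight $w_i$ appears in both kernels (9), so the weights cancel in the ratio of the two drawings. The conditional probabilities cancel by (6). What remains is

$$
\frac{Q(s,\sigma)}{\mu(\sigma)\,\mathrm{DN}(s|\sigma)}=\prod_{v\text{ hidden}}\frac{Z_v^{\rm out}}{Z_v^{\rm in}}\qquad\text{for all }(s,\sigma). \tag{10}
$$

There are at most $CN\sum_{k\ge0}2^{-dk}\le2CN$ hidden variables. The logarithm of (10) is thus bounded in absolute value by a constant times $N\delta_K$.

**The case $L=2^{n+2}$.** The initial frame has a bounded number of pieces, so each of them may have all the earlier ones as parents. Every other kernel is local by (P3), and it involves only neighboring scales by (P1). Each refinement has a bounded number of rounds. The scheme is therefore fractal, with an overlap depending only on $d$.

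Averaging the logarithm of (10) over $Q$ gives $\Delta\le C\delta_K$. Multiplying (10) by $\mathrm{DN}(s|\sigma)$ and summing over $s$ gives (3).

**General $L$.** To keep the first stage local, draw each initial piece with probabilities $w_ir(y_i)$, which depend only on its supports. In (10), its factor $1/Z_v^{\rm in}$ is then replaced by $r(y_i)/p(y_i|e_v^{\rm in})$. By (P2) and Lemma 1 with $t=\lceil\gamma2^n\rceil$, this ratio lies between two positive constants. There are at most $2^dN2^{-dn}$ initial pieces, which gives (2). ∎

**Consequence for critical behavior.** Fix $q>0$ and let $L=2^{n+2}$ be large. By (3), the choice

$$
\ln K=C_q(\ln N)^{(d-1)/d} \tag{11}
$$

reproduces every Gibbs probability to relative accuracy $N^{-q}$. At zero field, Theorem 2(a) shows that this order of $\ln K$ is also necessary. With (11), the variational free energy is evaluated exactly in $N^{1+o(1)}$ operations.

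All spin correlations then agree with the exact ones on the torus to within $N^{-q}$. At the planar critical point, taking $q=1$, the two-point function has vanishing relative error at all distances. These schemes thus reproduce $\eta=1/4$, using $O(\sqrt{\ln N})$ bits per variable.

## 7. Limits of fractal, tree-like and shallow drawing

We now prove Theorem 2, writing $Q$ for the law of the spins. Let $X_1,X_2,\dots$ be disjoint, mutually non-adjacent sets of sites, and let $O$ be the complement of their union. Given $\sigma_O$, the Gibbs distribution is a product over these sets. The chain rule, superadditivity of relative entropy against a product, and Pinsker's inequality give

$$
D(Q\|\mu)\ \ge\ \frac12\sum_i\Big\langle\big\|Q_{X_i}(\cdot|\sigma_O)-\mu_{X_i}(\cdot|\sigma_O)\big\|_1^2\Big\rangle_Q\ \ge\ \frac12\sum_i\|Q_{X_i}-\bar\mu_i\|_1^2. \tag{12}
$$

The last step is convexity. Here $\bar\mu_i$ is a mixture of Gibbs distributions on $X_i$ with different boundary conditions.

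### (a) Fractal schemes

Take the sets $X_i$ to be cubes of radius $2\ell$, where $\ell>4A^2$ is chosen below. There is room for at least $cN/\ell^d$ of them. In one such cube, let $\Gamma_k$ be the set of sites at distance $k$ from the center. Regard the joint law of the spins on $\Gamma_\ell$ and $\Gamma_{2\ell}$ as a matrix, with rows indexed by configurations of $\Gamma_\ell$. Call it $\mathsf Q$ under $Q$, and $\mathsf G$ under $\bar\mu_i$.

*The matrix $\mathsf Q$ has low rank.* Let $\lambda$ be the largest power of two with $4A^2\lambda<\ell$. By $(*)$, the two shells have no common ancestor of scale at most $\lambda$. They are therefore independent given all variables of larger scale.

The conditional law of the inner shell involves only variables of scale $2\lambda$ within distance $2\ell$ of the center. Since $\ell\le8A^2\lambda$, their number is at most a constant $C_4$ depending on $A$ and $d$. Hence $\operatorname{rank}\mathsf Q\le K^{C_4}$.

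*The matrix $\mathsf G$ is far from singular.* It factors as

$$
\mathsf G=\mathsf D_\ell\,\mathsf B_\ell\,\mathsf D_{\ell+1}\,\mathsf B_{\ell+1}\cdots\mathsf B_{2\ell-1}\,\mathsf D_{2\ell},
$$

where $\mathsf B_k$ contains the bonds between $\Gamma_k$ and $\Gamma_{k+1}$, and each $\mathsf D_k$ is diagonal. The first diagonal factor includes the sum over the interior. The last includes the normalization and the average over boundary conditions. These two have diagonal entries at least $e^{-C\ell^d}$, and the others have diagonal entries at least $e^{-C\ell^{d-1}}$.

Each site of $\Gamma_k$ has a neighbor in $\Gamma_{k+1}$, and each site of $\Gamma_{k+1}$ has at most one neighbor in $\Gamma_k$. Select one outward neighbor for each site of $\Gamma_k$, and set the remaining spins of $\Gamma_{k+1}$ to $+$. The resulting square submatrix of $\mathsf B_k$ is a diagonal matrix with diagonal entries at least $e^{-C\ell^{d-1}}$, times a tensor power of

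$$
\begin{pmatrix}e^\beta&e^{-\beta}\\e^{-\beta}&e^\beta\end{pmatrix}.
$$

The smaller singular value of this $2\times2$ matrix is $2\sinh\beta>0$. So $\|u\mathsf B_k\|_2\ge e^{-C\ell^{d-1}}\|u\|_2$ for every row vector $u$. Multiplying the bounds gives $\|u\mathsf G\|_2\ge e^{-C\ell^d}\|u\|_2$.

Now choose $\ell$ of order $(\ln K)^{1/(d-1)}$, large enough that $2^{|\Gamma_\ell|}>K^{C_4}$. Then some unit vector satisfies $u\mathsf Q=0$. The entrywise $\ell^1$ norm dominates the operator norm, so $\|Q_{X_i}-\bar\mu_i\|_1\ge e^{-C\ell^d}$. Inserting this into (12) proves (a). ∎

### (b) Tree-like schemes

Let $\ell$ be a power of two with $4\le\ell\le L/2$, and let $z$ collect the variables of all blocks of side $\ell$. Under the conditional law $Q^z$, these blocks are independent.

Take as the sets $X_i$ the bonds that cross block boundaries in the first direction and have all other coordinates even. There are $2^{1-d}N/\ell$ of them. Given $\sigma_O$, the two spins of such a bond are independent under $Q^z$, so their $2\times2$ table of probabilities has determinant zero. Under $\mu$ the determinant is at least a positive constant depending on $\beta$ and $d$. The two tables are thus a fixed $\ell^1$ distance apart, and the first inequality in (12) gives $D(Q^z\|\mu)\ge c_1N/\ell$.

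The mutual information $I(z;\sigma)$ is at most $N\ell^{-d}\ln K$. Therefore

$$
D(Q\|\mu)=\big\langle D(Q^z\|\mu)\big\rangle-I(z;\sigma)\ \ge\ \frac N\ell\Big(c_1-\frac{\ln K}{\ell^{d-1}}\Big).
$$

Taking the smallest admissible $\ell$ with $\ell^{d-1}\ge2\ln K/c_1$ proves (b). ∎

This order is attained by drawing independent Gibbs blocks of side comparable to $(\ln K)^{1/(d-1)}$, with each sub-block labelled by its boundary spins.

### (c) Shallow schemes at the planar critical point

Take two squares of $R\times R$ sites at distance $R+1$. Let $m_1,m_2$ be their magnetizations divided by $R^{15/8}$.

In the infinite-volume critical state $\mu_\infty$, the correlation $\langle\sigma_x\sigma_y\rangle$ is bounded above and below by constants times $|x-y|^{-1/4}$ [18]. Hence $\langle m_1m_2\rangle\ge c$ and $\langle m_i^2\rangle\le C$. The Lebowitz inequality [19] gives $\langle m_i^4\rangle\le3\langle m_i^2\rangle^2$.

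Truncating $m_i$ to $[-T,T]$ changes it by at most $m_i^2/T$. For a large constant $T$, the truncated variables therefore have covariance at least $c/2$ under $\mu_\infty$. Under $Q$ their covariance is zero. So the two laws, restricted to the pair of squares, are at $\ell^1$ distance at least some $c_2>0$ independent of $R$.

Let $U$ be the smallest rectangle containing both squares, and let $X=\{x:\operatorname{dist}(x,U)<aR\}$. The shell around $U$ contains order $\ln a$ disjoint annuli of fixed shape. By [12], each contains a dual circuit with conditional probability bounded below. Hence $\pi\to0$ and $M\to1$ in (5) as $a\to\infty$, uniformly in $R$.

For a large constant $a$, any two mixtures of Gibbs distributions on $X$ are then within $c_2/2$ of each other on $U$. This applies to $\bar\mu_i$ and $\mu_\infty$. Using $cN/R^2$ translates of $X$ in (12) proves (c). ∎

## 8. Conclusion

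The double drawing method of [1] converges to the exact solution, and its best possible rate is now known up to constants in the exponent. At the planar critical point, a free energy error $\varepsilon$ per site requires $\frac12\log_2(1/\varepsilon)-O(1)$ levels, which gives a precise form to the need for fractality. Fractality alone is not efficient, since a tree-like scheme needs order $1/\varepsilon$ bits per block. Once blocks may consult their neighbors, order $\sqrt{\ln(1/\varepsilon)}$ bits are necessary and sufficient.

The upper bound does not cover temperatures below the critical one. At the three-dimensional critical point it is conditional on (H), which is not proved here. The lists and kernels are shown to exist, but no fast algorithm for finding them is given, and the constants have not been optimized. The exact critical correlations are obtained with $K$ growing slowly with the system size, and the kernels depend on the scale. Whether scale-independent kernels with fixed $K$ have exponents that converge to the exact ones as $K\to\infty$ is left open.
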